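# Quadratic relations among G-function values at quaternionic points: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the G-functions of a Hodge generic family of abelian surfaces, centred at a point with quaternionic multiplication (QM). Papas proved that their values at any QM point satisfy a non-trivial relation of degree at most 8 at every place of proximity, and that one relation serves for all ordinary places. We give a short proof, which also lowers the degree to 2. It uses no normal forms for period matrices, no $p$-adic Betti lattices and no computer algebra.

## 1. Introduction

Let $S$ be a smooth geometrically connected curve over a number field $K$. Let $A\to S$ be a family of principally polarized abelian surfaces whose image in $\mathcal A_2$ is a Hodge generic curve. We call $s\in S(\overline{\mathbb Q})$ a *QM point* if the geometric endomorphism algebra of $A_s$ is a quaternion algebra over $\mathbb Q$. Fix a QM point $s_0\in S(K)$, with fibre $A_0$. Solving the Gauss–Manin connection at $s_0$ gives a $4\times4$ matrix $Y$ of G-functions.

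### Known results

Papas [P, Theorem 1.1] proved the following. The terms are defined in §2.

> For every QM point $s$ there is an extension $L/K(s)$ of bounded degree such that, at every place of proximity $v$ of $L$, the $v$-adic value $Y(s)$ satisfies a non-trivial polynomial relation over $L$ of degree at most $8$. At the places where $A_0$ has potentially ordinary reduction, the relation can be chosen independently of $v$.

His proof puts the period matrix of $A_0$ into a normal form in each of three cases. The supersingular case uses André's $p$-adic Betti lattices, and the ordinary case uses the slope decomposition. The periods are then eliminated. Non-triviality rests on Mathematica computations, including Gröbner basis reductions. In the ordinary case these show that at least one of three candidate polynomials is non-trivial. Papas deduces a height bound [P, Theorem 1.2].

The preprint [OAI] has since obtained a stronger height bound, and the finiteness of the set of points whose endomorphism algebra is a quaternion division algebra. It starts from the fact that trace pairings between Rosati-symmetric endomorphisms of $A_0$ and transported ones of $A_s$ are rational, and it obtains non-triviality from monodromy. This gives relations that depend on the place. The dependence is removed there by comparing $s$ with a Galois conjugate, which leads to equations in two arguments and requires a new interpolation theorem.

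For the last assertion of Papas's theorem, which asks for one relation at the single point $s$, I know of no earlier proof other than his.

### What is new

The new point is that at every ordinary place of proximity
$$\operatorname{tr}\bigl(c\,Y(s)^{-1}\,b\,Y(s)\bigr)=0 .$$
Here $b$ is the matrix of any traceless endomorphism of $A_s$, and $c$ is any matrix that *commutes* with the endomorphisms of $A_0$. The identity follows from a few lines of linear algebra (Lemma 1), applied to Frobenius. We take $b$ and $c$ in the Lie algebra $\mathfrak{sp}_4$, so that non-triviality follows from the irreducibility of the adjoint representation (Lemma 2). The same lemma handles the relation at the remaining places.

The idea of using Frobenius at ordinary places is Papas's. Part (i) of the theorem below is a variant of the trace relation of [OAI], and I claim no novelty for it.

The geometric input consists of two standard facts unrelated to QM, on which [P] also relies. They are stated in §2 and derived from published theorems in the appendix. The proof itself is §§3–4. In §5 we recover the height bound of [P].

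## 2. Setting and statement

Put $J=\begin{pmatrix}0&I_2\\-I_2&0\end{pmatrix}$ and $u^\dagger=Ju^{T}J^{-1}$. Then $\dagger$ is an involution of $M_4$ that reverses products and preserves traces, and
$$\mathrm{Sp}_4=\{g: g^\dagger=g^{-1}\},\qquad \mathfrak{sp}_4=\{u:u^\dagger=-u\}.$$

**The matrix $Y$.** After shrinking $S$ around $s_0$, fix a basis of $H^1_{\rm dR}(A/S)$ in which the polarization has matrix $J$. Write it as a column $e$. Fix a local parameter $x\in K(S)$ at $s_0$. If $\nabla e=\Omega e$, then $Y\in M_4(K[[x]])$ is defined by
$$dY=\Omega Y,\qquad Y(0)=I .$$
Equivalently, $Y^{-1}e$ is the horizontal basis that agrees with $e$ at $s_0$. Since the polarization is horizontal, $Y\in\mathrm{Sp}_4(K[[x]])$.

**Proximity.** Let $v$ be a place of a number field containing $K(s)$, and embed that field in $\mathbb C_v$ accordingly. We call $v$ a *place of proximity* for $s$ if $s$ lies in a connected complex or rigid analytic open neighbourhood $\Delta$ of $s_0$ such that:

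- $Y(x)$ converges on $\Delta$;
- if $v\mid p$ is finite, all fibres over $\Delta$ have potentially good reduction, isomorphic over $\overline{\mathbb F}_p$ to the same abelian surface $\bar A$.

The discs of [P, §3] are constructed to have these properties. We write $Y(s)\in\mathrm{Sp}_4(\mathbb C_v)$ for the value of $Y$ at $x(s)$.

**Non-triviality.** Let $X$ be a $4\times4$ matrix of variables. A *functional relation* is a polynomial $P(X)$, with coefficients in $\overline{\mathbb Q}(S)$, such that $P(Y)=0$. A polynomial in $\overline{\mathbb Q}[X]$ is *trivial at $s$* if it is the specialization at $s$ of a functional relation whose coefficients are regular at $s$.

**Theorem.** *Let $s$ be a QM point. There are an extension $L/K(s)$ of degree less than $3^{32}$ and matrices $a,b,c\in\mathfrak{sp}_4(L)$ such that the following hold at every place of proximity $v$ of $L$.*

*(i) For some $n_v\in\mathbb Z$, the value $Y(s)$ is a zero of the quadratic form*
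$$R_v(X)=4\operatorname{tr}(aX^\dagger bX)-n_v\operatorname{tr}(X^\dagger X).$$

*(ii) If $v$ is finite and $\bar A$ is not supersingular, in particular if it is ordinary, then $Y(s)$ is a zero of the quadratic form*
$$R_{\rm ord}(X)=\operatorname{tr}(cX^\dagger bX),$$
*which does not depend on $v$.*

*(iii) Neither $R_v$ nor $R_{\rm ord}$ vanishes identically on $\mathrm{Sp}_4$, and both are non-trivial at $s$.*

This is [P, Theorem 1.1] with degree 2 in place of 8.

### Two standard facts

For $\beta\in\operatorname{End}(A_s)$, define its matrix $[\beta]$ by $\beta^*e(s)=[\beta]\,e(s)$. These matrices form a ring $E_s\cong\operatorname{End}(A_s)$. It is stable under $\dagger$, which induces the Rosati involution. Write $E_0=E_{s_0}$.

At a place of proximity $v$, let $\Lambda_v\subset M_4(\mathbb C_v)$ be the ring of matrices, in the basis $e(s_0)$, of the following operators:

- if $v$ is archimedean, all endomorphisms of the lattice $H^1(A_0(\mathbb C),\mathbb Z)\subset H^1_{\rm dR}(A_0)\otimes\mathbb C$;
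- if $v$ is finite, all endomorphisms of $\bar A$, acting on $H^1_{\rm crys}(\bar A)\otimes\mathbb C_v\cong H^1_{\rm dR}(A_0)\otimes\mathbb C_v$.

**Fact A (parallel transport).** *The ring $\Lambda_v$ contains both $E_0$ and $Y(s)^{-1}E_s\,Y(s)$.*

**Fact B (monodromy).** *The monodromy group of $A\to S$ is Zariski dense in $\mathrm{Sp}_4$. Consequently, a polynomial that is trivial at $s$ vanishes identically on $\mathrm{Sp}_4$.*

## 3. Two lemmas on matrices

Let $F$ be an algebraically closed field of characteristic $0$. Subalgebras contain the identity matrix.

**Lemma 1.** *Let $D,D'\subset M_4(F)$ be subalgebras isomorphic to $M_2(F)$. Suppose that some non-scalar matrix $\phi$ commutes with both. Then $\operatorname{tr}(cb')=0$ for every matrix $c$ commuting with $D$ and every $b'\in D'$ of trace zero.*

*Proof.* By Skolem–Noether, we may identify $M_4(F)$ with $M_2\otimes M_2$ so that $D=M_2\otimes1$. The centralizer of $D$ is $1\otimes M_2$. Hence $c=1\otimes c_0$ and $\phi=1\otimes\phi_0$, with $\phi_0$ non-scalar.

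The centralizer of the non-scalar $2\times2$ matrix $\phi_0$ is the commutative algebra $F[\phi_0]$. Thus $D'\subset M_2\otimes F[\phi_0]$, and every commutator of elements of $D'$ lies in $\mathfrak{sl}_2\otimes F[\phi_0]$.

The trace of $M_4$ restricts to twice the usual trace on $D'\cong M_2(F)$, so $b'$ is a sum of such commutators. Therefore $cb'$ lies in $\mathfrak{sl}_2\otimes M_2$ and has trace zero. ∎

**Lemma 2.** *If $u,b\in\mathfrak{sp}_4(F)$ are non-zero, then $g\mapsto\operatorname{tr}(u\,g^{-1}bg)$ is not constant on $\mathrm{Sp}_4(F)$.*

*Proof.* The adjoint representation of $\mathrm{Sp}_4$ is irreducible and fixes no non-zero vector. The differences $g^{-1}bg-h^{-1}bh$ therefore span a non-zero subrepresentation, which must be all of $\mathfrak{sp}_4$. If the function were constant, $u$ would be orthogonal to $\mathfrak{sp}_4$ under the trace form. But this form is non-degenerate on $\mathfrak{sp}_4$. ∎

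## 4. Proof of the theorem

**The field.** Let $L$ be the smallest extension of $K(s)$ over which all endomorphisms of $A_0$ and $A_s$ are defined. Its Galois group acts faithfully on the pair of endomorphism rings, so it is a finite subgroup of $\mathrm{GL}_4(\mathbb Z)^2$. By Minkowski's lemma it injects into $\mathrm{GL}_4(\mathbb F_3)^2$. Hence $[L:K(s)]<3^{32}$.

**The matrices.** The rings $E_0$ and $E_s$ span quaternion subalgebras of $M_4(L)$. By the double centralizer theorem, the centralizer $C$ of $E_0$ in $M_4(L)$ is also a quaternion algebra. It is stable under $\dagger$ because $E_0$ is.

Each of $E_0$, $E_s$, $C$ is non-commutative. Since $\dagger$ reverses products, it is not the identity on any of them. So each contains a non-zero element of the form $u-u^\dagger$, which lies in $\mathfrak{sp}_4$. Choose such elements
$$a\in E_0,\qquad b\in E_s,\qquad c\in C.$$
These choices do not involve a place.

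Now let $v$ be a place of proximity and put $y=Y(s)$, so that $y^\dagger=y^{-1}$.

**(i)** Every element of $\Lambda_v$ has trace in $\mathbb Z$. This is clear for endomorphisms of a lattice. An endomorphism of $\bar A$ acts on $H^1_{\rm crys}$ with its usual characteristic polynomial, which has integer coefficients [D, Ch. V]. By Fact A, $a\cdot y^{-1}by\in\Lambda_v$. So $n_v=\operatorname{tr}(ay^{-1}by)$ is an integer, and $R_v(y)=0$.

**(ii)** Choose a finite field over which $\bar A$ and all its endomorphisms are defined. The Frobenius endomorphism over this field gives a central element $\phi\in\Lambda_v$. Since $\bar A$ is not supersingular, the eigenvalues of $\phi$ do not all have the same valuation, so $\phi$ is not scalar.

Let $D$ and $D'$ be the $\mathbb C_v$-spans of $E_0$ and $y^{-1}E_sy$. Both are isomorphic to $M_2(\mathbb C_v)$, and by Fact A both commute with $\phi$. The matrix $b'=y^{-1}by\in D'$ has trace zero, because $b\in\mathfrak{sp}_4$. Lemma 1 gives
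$$R_{\rm ord}(y)=\operatorname{tr}(cb')=0.$$

**(iii)** For $g\in\mathrm{Sp}_4$ we have
$$R_v(g)=4\operatorname{tr}(ag^{-1}bg)-4n_v,\qquad R_{\rm ord}(g)=\operatorname{tr}(cg^{-1}bg).$$
Both functions are non-constant by Lemma 2. Hence both polynomials are non-trivial by Fact B. ∎

**Remark.** The proof allows either endomorphism algebra to be $M_2(\mathbb Q)$. It therefore also covers fibres isogenous to the square of a non-CM elliptic curve. When both fibres are of that type, [P1, Theorem 1.2] gives relations of degree at most 4.

## 5. Several centres and the height bound

For the application to heights, [P, §3.1] passes to a finite cover of $S$ and enlarges $K$ so that:

- $A_0$ has good reduction everywhere;
- all zeros $\xi_1=s_0,\dots,\xi_m$ of $x$ on the completed curve are simple, lie in $S(K)$, and have fibre isomorphic to $A_0$.

We adopt these assumptions. Each centre $\xi_i$ has its own matrix $Y_i(x)$. As in [P, §4.4], one applies the theorem to the centre near which $s$ lies, and independence of $v$ refers to a fixed centre. Part (iii) shows that the resulting polynomial lies outside the ideal of $\mathrm{Sp}_4$, which is the non-triviality statement that [P] proves and uses in this setting.

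In [P] a centre $\xi$ may be omitted in favour of $\sigma\xi$, where $\sigma$ is an automorphism that preserves $x$ and preserves the family up to isogeny. In that case one applies the theorem to $\sigma s$, which is again QM and has $x(\sigma s)=x(s)$. Below we simply keep all the centres.

Let $\rho_v$ be the minimum of $1$ and the $v$-adic radii of convergence of the $Y_i$. Let $N(s)$ be the number of places of $K$ that are supersingular for $A_0$ and lie below a place $v$ with $|x(s)|_v<\rho_v$. Let $h$ be a Weil height on $S$.

**Corollary** ([P, Theorem 1.2]). *There are constants $c_1,c_2>0$ such that every QM point $s$ satisfies*
$$h(s)\le c_1\bigl([K(s):\mathbb Q]\,(1+N(s))\bigr)^{c_2}.$$

The entries of the $Y_i$ are G-functions [A1, Ch. V, Appendix]. As in [P], we use the theorem of Bombieri and André ([A1, Theorem E]; see also [Or, Theorem 1.1]):

> Let $f_1,\dots,f_\mu$ be G-functions, let $\zeta\in\overline{\mathbb Q}$, and let $R$ be a homogeneous polynomial of positive degree over $\overline{\mathbb Q}$. Suppose that $R(f_1(\zeta),\dots,f_\mu(\zeta))=0$ at every place where $|\zeta|_v$ is less than $1$ and less than all the radii of convergence. Suppose also that $R$ is not the specialization at $\zeta$ of a homogeneous relation among the $f_j$ over $\overline{\mathbb Q}[x]$. Then $h(\zeta)\le c_3(\deg R)^{c_4}$, where $c_3,c_4$ depend only on the $f_j$.

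*Proof of the corollary.* We may discard finitely many points $s$. So assume that $x:S\to U$ is finite étale onto an open set $U\subset\mathbb A^1$ containing $0$, and that $\zeta=x(s)\neq0$.

*The radii.* For the places $w$ of $K$ there are numbers $0<r_w\le\rho_w$, almost all equal to $1$, with the following property. The set $\{|x|_w<r_w\}$ is a union of $m$ discs, one around each $\xi_i$, and each disc satisfies the two conditions in the definition of proximity.

Indeed, for any single $w$ a small radius works, since $x$ is étale and the reduction of the fibre is locally constant. For almost all $w$, the finite étale map $x$, the centres, the family and its basis all spread out over the local ring at $w$. Then $\{|x|_w<1\}$ is the union of the residue discs of the $\xi_i$, and the $Y_i$ converge on these by the Berthelot–Ogus theorem stated in the appendix.

Choose $\kappa\in K^\times$ with $|\kappa|_w\ge1/r_w$ whenever $r_w<1$, and assume $\kappa\zeta\ne1$. We use the entries of the $Y_i$ together with $1/(1-\kappa x)$. The device of adding an auxiliary G-function comes from [DO]. It ensures that only places with $|\zeta|_v<r_v$ need to be considered.

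*The relation.* Let $R$ be the product of the $m$ forms $R_{\rm ord}$, one for each centre, and of the forms $R_v$ for the archimedean and supersingular places $v$ of $L$ with $|\zeta|_v<r_v$. Each factor is written in the variables of its own centre. By the theorem, $R$ vanishes at all the required places, and
$$\deg R\le 2m+2[L:\mathbb Q]\,(1+N(s)).$$

*Non-triviality of the product.* Fix $\overline{\mathbb Q}\subset\mathbb C$. The loops in $U(\mathbb C)$ based at $0$ whose lifts to $S$ are all closed form a subgroup of finite index in $\pi_1(U(\mathbb C),0)$. They act by $(Y_i)\mapsto(Y_ig_i)$. Let $G\subset\mathrm{Sp}_4^m$ be the identity component of the Zariski closure of the group of these tuples $(g_i)$. For fixed $i$, the $g_i$ form a subgroup of finite index in the monodromy group at $\xi_i$. By Fact B and the connectedness of $\mathrm{Sp}_4$, the group $G$ surjects onto each factor.

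Suppose that $R$ is the specialization at $\zeta$ of a functional relation. Continue that relation along the loops above, and then along a fixed path from $0$ to $\zeta$. We obtain fixed $y_i\in\mathrm{Sp}_4(\mathbb C)$ with
$$R(y_1g_1,\dots,y_mg_m)=0\qquad\text{for all }(g_i)\in G.$$
Since $G$ is irreducible, one factor of $R$ has the same property. That factor then vanishes on all of $\mathrm{Sp}_4$, contradicting (iii).

The theorem of Bombieri and André now bounds $h(\zeta)$. The corollary follows because $h(s)\ll h(\zeta)+1$ and $[L:K(s)]$ is bounded. ∎

## Appendix. Proofs of the two standard facts

### Fact A

This interpretation of the values of $Y$ goes back to André [A1, A3]; see also [P1]. Parallel transport in $\Delta$ sends the basis $e(s_0)$ to $y^{-1}e(s)$, where $y=Y(s)$. In the latter basis, $\beta\in\operatorname{End}(A_s)$ has matrix $y^{-1}[\beta]y$.

Suppose that $v$ is archimedean. Transport along a path in $\Delta$ identifies $H^1(A_0(\mathbb C),\mathbb Z)$ with $H^1(A_s(\mathbb C),\mathbb Z)$. The endomorphisms of each surface preserve its lattice, which proves the claim.

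For finite $v$ we use the following theorem of Berthelot and Ogus ([BO, §2], [Og, §3]).

> Let $k$ be a finite field and $W=W(k)$. Let $B\to\mathcal M$ be an abelian scheme over a smooth $W$-scheme, and let $z\in\mathcal M(k)$. Over the residue polydisc of $z$ there is a horizontal isomorphism
> $$H^1_{\rm dR}(B/\mathcal M)^{\rm an}\cong H^1_{\rm crys}(B_z/W)\otimes_W\mathcal O .$$
> Its fibre at a point $t$, over any finite extension of $W[1/p]$, is the de Rham–crystalline comparison isomorphism of $B_t$. In particular, it carries the action of an endomorphism of $B_t$ to the action of its reduction.

Take for $\mathcal M$ the moduli scheme of principally polarized abelian surfaces with level $\ell$ structure, where $\ell\ge3$ is a prime different from $p$. Choose $k$ so that $\bar A$, a principal polarization, all endomorphisms and all $\ell$-torsion points are defined over it. Every point of $\mathcal M(\overline{\mathbb F}_p)$ with underlying surface $\bar A$ then lies in the finite set $\mathcal M(k)$.

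Work over a sufficiently large finite extension of $\mathbb Q_p$. Let $\Delta'$ be a connected component of the finite étale cover of $\Delta$ given by level $\ell$ structures. It surjects onto $\Delta$, and it maps into the disjoint union of the residue polydiscs of the points of $\mathcal M(k)$. Being connected, it maps into one of them.

Pull the displayed isomorphism back to $\Delta'$. The horizontal basis $Y^{-1}e$ becomes a constant basis of $H^1_{\rm crys}(\bar A)\otimes\mathbb C_v$. Now evaluate at a point above $s_0$ and at a point above $s$. In this constant basis, the elements of $E_0$ and of $y^{-1}E_sy$ are the matrices of the reductions of the corresponding endomorphisms. Hence they lie in $\Lambda_v$. ∎

### Fact B

Fix $\overline{\mathbb Q}\subset\mathbb C$, and let $\Gamma\subset\mathrm{Sp}_4(\mathbb C)$ be the monodromy group in the basis $e(s_0)$. By [A2, §5, Theorem 1], the identity component of its Zariski closure is normal in the derived group of the generic Mumford–Tate group. That derived group is $\mathrm{Sp}_4$, by Hodge genericity.

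The group $\Gamma$ is infinite, since a family with finite monodromy is isotrivial by the theorem of the fixed part. As $\mathrm{Sp}_4$ has no proper non-trivial connected normal subgroup, $\Gamma$ is Zariski dense.

Let $P$ be a functional relation with coefficients regular at $s$. The identity $P(Y)=0$ persists under analytic continuation. The values at $s$ of the continuations of $Y$ form a coset $y\Gamma$ with $y\in\mathrm{Sp}_4(\mathbb C)$. The specialization of $P$ at $s$ vanishes on this coset, and hence on $\mathrm{Sp}_4$. ∎

## References

- [A1] Y. André, *G-functions and geometry*, Aspects of Mathematics E13, Vieweg, 1989.
- [A2] Y. André, Mumford–Tate groups of mixed Hodge structures and the theorem of the fixed part, *Compositio Math.* 82 (1992), 1–24.
- [A3] Y. André, Théorie des motifs et interprétation géométrique des valeurs $p$-adiques de G-fonctions (une introduction), in *Number theory (Paris, 1992–1993)*, LMS Lecture Note Series 215, 1995.
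- [BO] P. Berthelot and A. Ogus, F-isocrystals and de Rham cohomology I, *Invent. Math.* 72 (1983), 159–199.
- [D] M. Demazure, *Lectures on $p$-divisible groups*, Lecture Notes in Mathematics 302, Springer, 1972.
- [DO] C. Daw and M. Orr, The large Galois orbits conjecture under multiplicative degeneration, arXiv:2306.13463.
- [OAI] OpenAI, Quaternionic division points on curves in the Siegel threefold, preprint, 24 September 2026, github.com/openai/math.
- [Og] A. Ogus, F-isocrystals and de Rham cohomology II: convergent isocrystals, *Duke Math. J.* 51 (1984), 765–850.
- [Or] M. Orr, Explicit height bounds for G-functions and unlikely intersections with lines in tori, arXiv:2607.09565.
- [P] G. Papas, G-functions and quaternionic multiplication in $\mathcal A_2$, arXiv preprint, first posted October 2025.
- [P1] G. Papas, On the $v$-adic values of G-functions, arXiv:2510.11806.
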